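# An isometry theorem for persistent homology of closed one-forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the structure and isometry theorems of circle-valued persistence to closed one-forms with arbitrary real periods. When the periods are dense, interval decompositions need not exist. We show that they exist up to arbitrarily small error, that the resulting barcode is unique, and that its bottleneck distance equals an interleaving distance. The main tool is an exact, effective form of Minkowski's second theorem over Laurent polynomial rings. It also gives Poincaré duality, and shows that bar lengths are ½-Hölder continuous when the cohomology class varies. This exponent is sharp.

## Introduction

Persistent homology rests on two theorems. The structure theorem encodes a persistence module by a barcode. The isometry theorem identifies the bottleneck distance between barcodes with the interleaving distance between modules. This paper proves both for closed one-forms.

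### Circle-valued persistence

A map $X\to S^1$ lifts to a real-valued function on an infinite cyclic cover. For tame maps, the homology of the level sets gives a representation of a quiver of type $\tilde A$. Burghelea and Dey [BD] decomposed it into bars and Jordan blocks, and Burghelea and Haller [BH] studied the stability of these invariants. Broomhead and Pirashvili [BP] proved an isometry theorem for such representations, with interleavings defined by the Auslander–Reiten translate.

### Closed one-forms

As in Novikov theory, a circle-valued map is a special case of a closed one-form: one whose group of periods $\Gamma\subset\mathbb R$ is discrete. If $b_1(X)\ge2$, almost every closed one-form has dense periods. Real cocycles on a simplicial complex and height functions on periodic sets are typical examples. For such forms the critical values are dense, the level sets can have infinite-dimensional homology, and there is no finite quiver.

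Parts of the theory are known in this setting. Usher and Zhang [UZ] treat the finite bars. For the remaining bars, Burghelea [B1, B2, B3] and Usher [U] define invariants and study their stability within a fixed cohomology class. Usher's decomposition theorem assumes that $\Gamma$ is discrete, and his duality theorem assumes that a decomposition exists. He asks whether decompositions exist for dense $\Gamma$ when the total homology is free, and how the invariants can be computed.

We show that exact decompositions do not exist in general, and that the following statement replaces them.

**Theorem** (Theorems 5.1 and 5.2). *Let $\Gamma\subset\mathbb R$ be any finitely generated subgroup. Every persistence module $M$ of finite type with periods $\Gamma$ is at interleaving distance zero from a direct sum of bar modules and Jordan modules. The barcode $\mathcal B(M)$ listing the summands is unique, and*
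$$d_I(M,N)=d_B(\mathcal B(M),\mathcal B(N)).$$

In the definition of $d_I$, the two interleaving maps may compose to a nonzero element of $\mathbf k[\Gamma]$ supported arbitrarily close to $0\in\mathbb R$. For discrete $\Gamma$ this is the usual definition. For dense $\Gamma$ the theorem is false with the usual definition (Example 8.3).

The second result compares forms in different cohomology classes.

**Theorem** (Theorem 6.2 and Example 8.1). *Fix a finite complex and a free abelian cover. On bounded sets of simplicial closed one-forms, the lengths of the bars are ½-Hölder continuous functions of the form. No larger exponent is possible, even for circle-valued functions.*

Thus the bar lengths of an irrational form are the limits of those of circle-valued functions, taken with coefficients determined by the cover. We also prove Poincaré duality for arbitrary periods (Theorem 6.3).

These results come from Theorem 4.1. It says that the successive minima of a lattice over a Laurent polynomial ring sum exactly to its volume, and that elements of degree $O(R)$ approximate them to within $O(1/R)$.

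### Other related constructions

Our modules are a periodic version of extended persistence [CEH], and their essential parts correspond to Usher's filtered matched pairs. For $\Gamma=0$, the isometry theorem parallels that of Berkouk and Ginot [BG]. In one variable, the equality in Theorem 4.1 goes back to Mahler [Ma], and is a form of the Birkhoff–Grothendieck splitting theorem. Our proof combines the dimension count of Siegel's lemma with averaging over boxes. The matching argument in Section 3 adapts Bjerkevik's [Bj], and Lemma 1.1 is the singular value decomposition of [UZ]. The substitution in Example 8.2 is the fully subtractive algorithm, which is used in [BJJP] to study the connectedness of discrete planes.

### Structure of the paper

Section 1 collects the algebra we need. Sections 2 and 3 define the two distances and compare them on direct sums of bars. Section 4 proves the Minkowski theorem, and Section 5 deduces the structure and isometry theorems. Section 6 treats closed one-forms. Section 7 compares our invariants with earlier ones, and Section 8 gives examples.

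## 1. Preliminaries from commutative algebra

Let $\mathbf k$ be a field, $H=\mathbb Z^n$ and $\Lambda=\mathbf k[H]$. Let $K$ be the fraction field of $\Lambda$, and let $\xi:H\to\mathbb R$ be a homomorphism. The monomial $z^h$ has *level* $\xi(h)$ and *degree* $\|h\|_\infty$. Put $\|\xi\|=\max\{|\xi(h)|:\|h\|_\infty\le1\}$.

For $0\ne u\in\Lambda$, take maxima over the monomials $z^h$ of $u$ to define
$$\nu_\pm(u)=\max(\pm\xi(h)),\qquad |u|=\max|\xi(h)|,\qquad \deg u=\max\|h\|_\infty .$$
The *width* of $u$ is $w(u)=\nu_+(u)+\nu_-(u)\ge0$. Dividing $u$ by one of its monomials makes $|u|\le w(u)$. Put $\nu_\pm(0)=-\infty$. Each $\nu=\nu_\pm$ extends to $K$, with $\nu(xy)=\nu(x)+\nu(y)$ and $\nu(x+y)\le\max(\nu(x),\nu(y))$.

### 1.1. Norms

A *norm* for $\nu$ on a finite-dimensional $K$-vector space $V$ is a function $\ell$ for which there is a basis with $\ell(v_i)\in\mathbb R$ and
$$\ell\Big(\sum x_iv_i\Big)=\max_i\big(\nu(x_i)+\ell(v_i)\big).$$
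Any such basis is called *orthogonal*. Given a linear map with matrix $B$ in orthogonal bases, the *weight* of a minor is $\nu$ of the minor, plus the norms of the basis vectors indexing its rows, minus the norms of those indexing its columns.

**Lemma 1.1.** *Let $B:V\to V'$ be a linear map of rank $\rho$ between normed spaces with given orthogonal bases. There are orthogonal bases $(v_i)$, $(v'_i)$ with $Bv_i=v_i'$ for $i\le\rho$ and $Bv_i=0$ for $i>\rho$. Moreover:*

1. *They can be chosen from a finite list that depends on $B$ and the given bases, but not on $\nu$ or the norms.*
2. *Order the numbers $g_i=\ell(v_i)-\ell(v_i')$, $i\le\rho$, increasingly. Then $-(g_1+\dots+g_j)$ is the largest weight of a $j\times j$ minor in the given bases.*

*Proof.* Choose an entry of largest weight and use it to clear its row and column. Each operation adds to a basis vector a multiple, of no larger norm, of another basis vector. Such an operation preserves orthogonality and the norms of the basis vectors. It cannot increase the largest weight of a $j\times j$ minor. Its inverse has the same form, so it preserves that weight. Repeat on the remaining block and rescale. The result depends only on the sequence of pivot positions. ∎

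Applied to inclusions, the lemma shows that subspaces and quotients inherit norms, and that a subspace has an orthogonal basis extending to one of the whole space. Applied to the identity map, it shows that any two norms have a common orthogonal basis.

If $\dim V=d$, give $\bigwedge^dV$ the norm with $\ell(v_1\wedge\dots\wedge v_d)=\sum\ell(v_i)$ for an orthogonal basis. Expanding a determinant gives Hadamard's inequality
$$\ell(m_1\wedge\dots\wedge m_d)\le\sum\ell(m_i).\tag{1}$$
This also shows that the norm does not depend on the orthogonal basis.

### 1.2. Pseudo-null modules

A finitely generated $\Lambda$-module is *pseudo-null* if its annihilator lies in no prime of height at most one. For $n\le1$ such a module is zero. Since $\Lambda$ is a Noetherian unique factorisation domain, [Bou, VII, §4.4, Theorem 5] gives the following.

> Every finitely generated torsion $\Lambda$-module has a homomorphism with pseudo-null kernel and cokernel to a finite sum $\bigoplus\Lambda/(p_i^{l_i})$, where the $p_i$ are irreducible.

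We call the pairs $(p_i,l_i)$ its *elementary divisors*.

**Lemma 1.2.** *Let $Q$ be pseudo-null. There is a constant $C$, independent of $\xi$, such that for every integer $R\ge C$ some $u\ne0$ with $\deg u\le R$ and $w(u)\le C\|\xi\|/R$ annihilates $Q$.*

*Proof.* Assume $Q\ne0$. The ring $\Lambda/\operatorname{Ann}Q$ has Krull dimension at most $n-2$. By the Hilbert–Serre theorem, the monomials of degree at most $R$ span a subspace of it of dimension at most $C_0R^{n-2}$. There are more than $R^n$ such monomials, and their levels lie in an interval of length $2R\|\xi\|$. Cut this interval into $\lfloor R^2/C_0\rfloor$ equal parts. One part contains the levels of more than $C_0R^{n-2}$ monomials. A linear relation among these gives $u$. ∎

## 2. Interleaving distance

In Sections 2, 3 and 5 we assume that $\xi$ is injective, and identify $H$ with $\Gamma=\xi(H)$.

**Definition 2.1.** A *persistence module with periods $\Gamma$* consists of:

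- a $\Lambda$-module $M^\infty$;
- two functors $M^\pm:(\mathbb R,\le)\to\mathrm{Vec}_{\mathbf k}$, each with colimit $M^\infty$;
- an action of $\Gamma$ by natural isomorphisms $z^\gamma:M^\pm_t\to M^\pm_{t\pm\gamma}$, inducing the given action on $M^\infty$.

A morphism is a pair of equivariant natural transformations that agree on $M^\infty$.

The motivating example is $M^\pm_t=H_r(\{\pm f\le t\})$, where $f$ is a primitive of a closed one-form on a cover. Kernels and cokernels are computed pointwise. The shift is $M(\delta)^\pm_t=M^\pm_{t+\delta}$. An element $u\in\Lambda$ with $|u|\le\delta$ acts as a morphism $M\to M(\delta)$ and commutes with all morphisms. For $u=1$ this is the transition morphism.

Let $P$ be a finitely generated $\Lambda$-module with norms $\ell_\pm$ for $\nu_\pm$ on $P\otimes K$. Define $F(P)$ by
$$F(P)^\infty=P,\qquad F(P)^\pm_t=\{m\in P:\ell_\pm(m\otimes1)\le t\}.$$
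There are three kinds of basic module.

- $L(a,b)=F(\Lambda)$, with $\ell_+=\nu_++a$ and $\ell_-=\nu_-+b$.
- $J(p,l)=F(\Lambda/(p^l))$, with $p$ irreducible.
- For $a<b$, the module $I^+(a,b)$ has $+$ part $\Lambda_{\le t-a}/\Lambda_{\le t-b}$, where $\Lambda_{\le t}=\{u:\nu_+(u)\le t\}$. Its other parts are zero. The module $I^-(a,b)$ is defined symmetrically.

A module is of *finite type* if it is isomorphic to the direct sum of some $F(P)$ and finitely many modules $I^\pm(a,b)$.

**Proposition 2.2.** *Let $\mathcal C$ be a complex of finite direct sums of modules $L(a,b)$. Put $P=H_r(\mathcal C^\infty)$, and give $P\otimes K$ the norms induced from $\mathcal C^\infty\otimes K$. For each sign, apply Lemma 1.1 to the differential from $(r+1)$-chains to $r$-cycles over $K$. Then*
$$H_r(\mathcal C)\cong F(P)\oplus\bigoplus_{\pm,\ i\le\rho}I^\pm\big(\ell_\pm(v_i'),\ell_\pm(v_i)\big),$$
*where $I^\pm(a,a)=0$.*

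*Proof.* Put $M=H_r(\mathcal C)$, and consider the sign $+$. Let $S=\{1-q:\nu_+(q)<0\}\subset\Lambda_{\le0}$. Every nonzero element of $\Lambda$ is a unit times an element of $S$. Hence $S^{-1}\Lambda=K$ and $S^{-1}\Lambda_{\le t}=K_{\le t}$. Localisation is exact, so Lemma 1.1 gives a natural equivariant decomposition
$$S^{-1}M_t^+=V_{\le t}\oplus\bigoplus_iK_{\le t-a_i}/K_{\le t-b_i}.$$
Here $V=P\otimes K$ and $(a_i,b_i)=(\ell_+(v_i'),\ell_+(v_i))$.

Let $T_t$ and $F_t$ be the kernel and image of $M_t^+\to P$. Suppose $\nu_+(q)\le-\eta<0$. The action of $q^j$ on $M^+_t$ factors through the transition map to $M^+_{t+j\eta}$, and $q^jF_{t+j\eta}\subset F_t$. So $q$ is locally nilpotent on $T_t$ and on $P/F_t$, and $S$ acts invertibly on both. The same holds for the modules $I^+(a,b)$.

It follows that $T=S^{-1}T\cong\bigoplus I^+(a_i,b_i)$, and that $M^+\to S^{-1}M^+\to T$ is a retraction. It also follows that $P/F_t=V/V_{\le t}$, so $F_t=F(P)_t^+$. The sign $-$ is symmetric. The summands split off have zero colimit, so the two splittings are compatible. ∎

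**Definition 2.3.** Let $0\neq u\in\Lambda$ with $|u|\le2\delta$. A *$\delta$-interleaving with multiplier $u$* is a pair of morphisms $\phi:M\to N(\delta)$ and $\psi:N\to M(\delta)$ such that $\psi(\delta)\phi=u$ and $\phi(\delta)\psi=u$. It is *strict* if $u=1$. The *interleaving distance* is
$$d_I(M,N)=\inf\{\delta:\text{for every }\epsilon>0\text{ there is a }\delta\text{-interleaving with }|u|\le\epsilon\}.$$

Clearly $d_I$ is at most the distance defined by strict interleavings. The two agree if $\Gamma$ is discrete, because a small multiplier is then a nonzero scalar.

**Lemma 2.4.** *The function $d_I$ is an extended pseudometric, and*
$$d_I(M\oplus M',N\oplus N')\le\max\big(d_I(M,N),d_I(M',N')\big).$$

*Proof.* Composing interleavings adds the shifts and multiplies the multipliers, and $|uu'|\le|u|+|u'|$. For direct sums, replace $\psi$ and $\psi'$ by $u'\psi$ and $u\psi'$. Both multipliers become $uu'$, and the shift increases by at most $\max(|u|,|u'|)$. ∎

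## 3. Bottleneck distance

**Definition 3.1.** Let $\overline\Gamma$ be the closure of $\Gamma$ in $\mathbb R$.

- An *essential bar* is a point $(a,b)\in\mathbb R^2$ modulo the action $\gamma\cdot(a,b)=(a+\gamma,b-\gamma)$ of $\overline\Gamma$. Its *length* is $a+b$, which may be negative.
- A *finite bar* of type $+$ or $-$ is a point $(a,b)$ with $a<b$, modulo the action $\gamma\cdot(a,b)=(a+\gamma,b+\gamma)$ of $\overline\Gamma$. Its *length* is $b-a$.
- A *Jordan block* is a pair $(p,l)$, with $p\in\Lambda$ irreducible up to units and $l\ge1$.

A *barcode* is a finite multiset of bars and Jordan blocks.

The distance between two bars of the same type is the least $\ell^\infty$-distance between representatives. If $\Gamma$ is dense, a bar is determined by its type and length, and this distance is half the difference of the lengths.

**Definition 3.2.** Two barcodes are *$\delta$-matched* if they have the same Jordan blocks and there is a partial bijection between their bars such that:

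- matched bars have the same type and are at distance at most $\delta$;
- every unmatched bar is finite, of length at most $2\delta$.

The *bottleneck distance* $d_B$ is the infimum of such $\delta$.

Since barcodes are finite, $d_B(\mathcal B,\mathcal B')=0$ only if $\mathcal B=\mathcal B'$. Given a barcode $\mathcal B$, choose representatives of its bars, and let $M(\mathcal B)$ be the corresponding direct sum of modules $L(a,b)$, $I^\pm(a,b)$ and $J(p,l)$.

**Proposition 3.3.** *For any choice of representatives, $d_I(M(\mathcal B),M(\mathcal B'))=d_B(\mathcal B,\mathcal B')$.*

*Proof.* Representatives that differ by an element of $\Gamma$ give isomorphic modules. Representatives at distance at most $\delta$ give modules that are strictly $\delta$-interleaved by the identity of $\Lambda$. A finite bar of length at most $2\delta$ gives a module strictly $\delta$-interleaved with zero. Since $\Gamma$ is dense in $\overline\Gamma$, this proves $d_I\le d_B$.

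Conversely, take a $\delta_0$-interleaving $(\phi,\psi)$ with multiplier $|u|\le\epsilon$, where $\epsilon$ is small. We construct a $\delta$-matching for $\delta=\delta_0+\epsilon$.

*Jordan blocks.* An irreducible $p$ has $w(p)>0$. For small $\epsilon$, no $p$ occurring in $\mathcal B$ or $\mathcal B'$ divides $u$. Then $\phi^\infty$ is an isomorphism after localising at each such $(p)$, so the Jordan blocks agree.

*Matrices.* Fix one type of bar, with representatives $x_i=(a_i,b_i)$ in $\mathcal B$ and $y_j$ in $\mathcal B'$. We extract matrices $(\phi_{ji})$, $(\psi_{ij})$ over $\Lambda$ such that
$$z^\gamma\text{ occurs in }\phi_{ji}\Rightarrow\gamma\cdot y_j\le x_i+(\delta,\delta),\qquad z^\gamma\text{ occurs in }\psi_{ij}\Rightarrow\gamma\cdot x_i\le y_j+(\delta,\delta).\tag{2}$$

For essential bars, take the maps induced on $M^\infty$ modulo torsion. Then (2) holds because they respect both filtrations, and $\psi\phi=uI$.

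For finite bars of type $+$, restrict to the kernel of $M^+\to M^\infty$. Write $u=\kappa z^\gamma(1-q)$ with $\kappa\in\mathbf k^*$, $|\gamma|\le\epsilon$ and $\nu_+(q)<0$. As in Proposition 2.2, $1-q$ is invertible on this kernel. Dividing $\psi$ by $u$ therefore gives a strict $\delta$-interleaving. Expand the images of the generators in the monomial bases. The first coordinate of (2) holds because the monomials that occur have been born. The second holds because they must die when the generator does. Finally, $\psi\phi=I+E$, where
$$z^\gamma\text{ occurs in }E_{i'i}\ \Rightarrow\ b_{i'}+\gamma\le a_i+2\delta.\tag{3}$$
Type $-$ is symmetric.

*Hall's condition.* Let $S$ be a set of bars of $\mathcal B$ of the chosen type. In the finite case, assume that their lengths exceed $2\delta$. Let $S'$ be the set of bars of $\mathcal B'$ within distance $\delta$ of a member of $S$. We claim that $|S'|\ge|S|$.

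Write $\Sigma(x)$ for the sum of the coordinates of $x$. If $y\le x+(\delta,\delta)$ and $\|y-x\|_\infty>\delta$, then $\Sigma(y)<\Sigma(x)$. Apply this twice, using (2). For $i,i'\in S$ and $j\notin S'$, every monomial $z^\gamma$ of $\psi_{i'j}\phi_{ji}$ satisfies
$$\Sigma(\gamma\cdot x_{i'})<\Sigma(x_i).\tag{4}$$
By (3) and the length assumption, so does every monomial of $E_{i'i}$. Hence the product of submatrices $\psi_{S,S'}\phi_{S',S}$ is $uI+E'$ in the essential case and $I+E'$ in the finite case, where the monomials of $E'$ satisfy (4).

In the essential case $\Sigma$ is $\Gamma$-invariant. So $E'$ is strictly triangular when $S$ is ordered by length. In the finite case (4) says that $\nu_+(E'_{i'i})<\frac12(\Sigma(x_i)-\Sigma(x_{i'}))$, so $\nu_+(\det(I+E')-1)<0$. In both cases the product is nonsingular over $K$, which proves the claim.

By Hall's theorem, some matching of bars at distance at most $\delta$ covers all the required bars of $\mathcal B$. By symmetry, another covers those of $\mathcal B'$. In a bipartite graph, two such matchings can be combined into one that covers both sets [MD]. ∎

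## 4. Successive minima

In this section $\xi$ need not be injective. A *lattice* is a finitely generated torsion-free $\Lambda$-module $P$ of rank $d$, with norms $\ell_\pm$ on $V=P\otimes K$. The *width* of $m\ne0$ is $w(m)=\ell_+(m)+\ell_-(m)$. The *successive minima* are
$$\lambda_i=\inf\{t:P\text{ contains }i\text{ linearly independent elements of width at most }t\},\qquad1\le i\le d.$$
By unique factorisation, there is a smallest submodule $\Lambda\theta\subset\bigwedge^dV$ of this form containing all wedge products of $d$ elements of $P$. The *volume* of the lattice is $D=\ell_+(\theta)+\ell_-(\theta)$.

To state an effective result, embed $P$ in $\Lambda^d$, so that $V=K^d$. The standard norms are $\|(x_1,\dots,x_d)\|_\pm=\max_j\nu_\pm(x_j)$. Choose a common orthogonal basis for $\ell_\pm$ and $\|\cdot\|_\pm$. Scale it so that the dual basis consists of linear forms $\alpha_j^\pm$ with coefficients in $\Lambda$. Then there are real numbers $a_j^\pm,b_j^\pm$ with
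$$\ell_\pm(m)=\max_j\big(\nu_\pm(\alpha_j^\pm m)+a_j^\pm\big),\qquad\|m\|_\pm=\max_j\big(\nu_\pm(\alpha_j^\pm m)-b_j^\pm\big).$$
Let the integer $c\ge1$ bound the degrees of the coefficients of these forms. Let $A>0$ bound $\|\xi\|$ and all $|a_j^\pm+b_j^\pm|$.

**Theorem 4.1.** *Every lattice satisfies*
$$\lambda_1+\dots+\lambda_d=D.$$
*Moreover, there is a constant $C$, depending only on $P\subset\Lambda^d$ and $c$, with the following property. For every integer $R\ge C$ there are independent $m_1,\dots,m_d\in P$ of degree at most $2R$ such that*
$$\lambda_i\le w(m_i)\le\lambda_i+CA/R.$$

*Proof.* We estimate the average dimension of a family of subspaces from below and from above.

*Step 1: equations for the lattice.* Apply §1.2 to $\Lambda^d/P$. We obtain linear forms $\beta_1,\dots,\beta_s:\Lambda^d\to\Lambda$ and nonzero $q_1,\dots,q_s\in\Lambda$ such that
$$P'=\{m\in\Lambda^d:\beta_im\in q_i\Lambda\text{ for all }i\}$$
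contains $P$ with pseudo-null quotient. Localising at the primes of height one shows that we may take $\theta=q_1\cdots q_s\,e_1\wedge\dots\wedge e_d$. Therefore
$$D=\sum_iw(q_i)+\sum_{j,\pm}(a_j^\pm+b_j^\pm).\tag{5}$$

Enlarge $c$ so that it also bounds the degrees of the $\beta_i$ and $q_i$, and then replace $A$ by $cA$. Monomials of degree at most $c$ now have level in $[-A,A]$. Hence $D\le2(d+s)A$. Also $w(m)\ge-2A$ for $0\ne m\in\Lambda^d$, because $\ell_\pm\ge\|\cdot\|_\pm-A$.

Put $t=(4d+2s)A$ and $W=t+A$. For $x\in\mathbb R$, define the $\mathbf k$-vector space
$$U_x=\{m\in P':\deg m\le R,\ \ell_+(m)\le x+t,\ \ell_-(m)\le-x\}.$$
Its dimension is a step function of $x$.

*Step 2: a lower bound.* Let $\Lambda(R,J)$ be the span of the monomials of degree at most $R$ whose level lies in the interval $J$. With $N_R=(2R+1)^n$, we have
$$\int_{\mathbb R}\dim\Lambda(R,x+J)\,dx=|J|\,N_R.\tag{6}$$
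This holds for every $\xi$, and it is the source of the uniformity in the theorem.

Consider $m\in\Lambda(R,x+[-W,W])^d$. Then $\|m\|_\pm\le W\pm x$. The following linear conditions force $m\in U_x$.

- For each $j$, the coefficients of $\alpha_j^+m$ at levels in $x+(t-a_j^+,\,W+b_j^+]$ vanish. This interval has length $W-t+a_j^++b_j^+\ge0$.
- For each $j$, the coefficients of $\alpha_j^-m$ at levels in $x+[-W-b_j^-,\,a_j^-)$ vanish. This interval has length $W+a_j^-+b_j^-\ge0$.
- For each $i$, the element $\beta_im\in\Lambda(R+c,x+J)$ lies in the subspace $q_i\Lambda(R,x+J_i)$. Here $J=[-W-A,W+A]$, and $J_i=[-W-A+\nu_-(q_i),\,W+A-\nu_+(q_i)]$ has length $|J|-w(q_i)\ge0$.

The first two kinds of condition involve only monomials of degree at most $R+c$. Write $N_R=(1-\eta)N_{R+c}$, so that $\eta\le nc/R$. Subtract the number of conditions from the number of unknowns, and integrate using (6). By (5), this gives
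$$\begin{aligned}\frac1{N_{R+c}}\int\dim U_x\,dx&\ge2dW(1-\eta)-d(2W-t)-\sum_{j,\pm}(a_j^\pm+b_j^\pm)-\sum_i\big(w(q_i)+\eta|J_i|\big)\\&\ge dt-D-C_1A/R,\end{aligned}\tag{7}$$
where $C_1$ depends only on $n,c,d,s$.

*Step 3: an upper bound.* Order $H$ lexicographically. Order the pairs $(j,h)$ lexicographically by the triple $(\xi(h)+a_j^+,\,j,\,h)$. The *leading term* of $0\ne m\in\Lambda^d$ is the largest $(j,h)$ such that $z^h$ occurs in $\alpha_j^+m$. We call $j$ the *leading index*. Then $\ell_+(m)=\xi(h)+a_j^+$.

The order is invariant under translation by $H$, so multiplication by a nonzero element of $\Lambda$ preserves the leading index. Hence elements with distinct leading indices are linearly independent.

Let $\mu_j$ be the least width of an element of $P'$ of degree at most $R$ with leading index $j$. Put $\mu_j=\infty$ if there is none. The dimension of $U_x$ is the number of distinct leading terms of its nonzero elements. If $m\in U_x$ has leading term $(j,h)$, then $\|h\|_\infty\le R+c$ and
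$$x+\mu_j\le w(m)-\ell_-(m)=\xi(h)+a_j^+\le x+t.$$
So (6) gives
$$\frac1{N_{R+c}}\int\dim U_x\,dx\le\sum_j\max(t-\mu_j,0).$$
Comparing with (7), we obtain
$$\sum_j\min(\mu_j,t)\le D+C_1A/R.$$
If some $\mu_j\ge t$, the left side is at least $t-2(d-1)A\ge D+2A$. This is impossible for $R\ge C_1$. So $\sum\mu_j\le D+C_1A/R$.

Choose elements attaining the $\mu_j$, and multiply them by the annihilator of $P'/P$ provided by Lemma 1.2. We obtain $m_1,\dots,m_d\in P$ of degree at most $2R$, with distinct leading indices, such that
$$\sum w(m_j)\le D+CA/R.\tag{8}$$

*Step 4: conclusion.* For any independent $m_1,\dots,m_d\in P$, write $m_1\wedge\dots\wedge m_d=\Delta\theta$ with $0\ne\Delta\in\Lambda$. By (1), $\sum w(m_j)\ge D+w(\Delta)\ge D$. We can choose independent elements one at a time, with the $i$th of width arbitrarily close to $\lambda_i$ or smaller. Hence $\sum\lambda_i\ge D$.

On the other hand, if the elements in (8) are ordered by width, then $w(m_i)\ge\lambda_i$. Letting $R\to\infty$ gives $\sum\lambda_i=D$. Now (8) bounds each difference $w(m_i)-\lambda_i$. ∎

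Elements that nearly attain the volume are nearly a basis, and are nearly orthogonal for both norms.

**Corollary 4.2.** *Let $m_1,\dots,m_d\in P$ be independent, with $\sum w(m_i)\le D+\epsilon$. There are $0\ne u\in\Lambda$ with $|u|\le\epsilon$ and linear forms $y_i:P\to\Lambda$ such that, for all $m\in V$,*
$$um=\sum y_i(m)m_i,\qquad\nu_\pm(y_i(m))+\ell_\pm(m_i)\le\ell_\pm(m)+\epsilon.$$

*Proof.* Write $m_1\wedge\dots\wedge m_d=\Delta\theta$, and put $\epsilon_\pm=\sum\ell_\pm(m_i)-\ell_\pm(\Delta\theta)\ge0$. The hypothesis says that $w(\Delta)+\epsilon_++\epsilon_-\le\epsilon$.

Let $m=\sum x_im_i$. Replacing $m_i$ by $m$ in the wedge product gives $x_i\Delta\theta$. Hence $\Delta x_i\in\Lambda$ if $m\in P$, and (1) gives
$$\nu_\pm(x_i)+\ell_\pm(m_i)\le\ell_\pm(m)+\epsilon_\pm.$$
Let $u$ be $\Delta$ divided by one of its monomials, and put $y_i(m)=ux_i$. ∎

The *dual lattice* is $P^*=\operatorname{Hom}(P,\Lambda)$, with the norms $\ell_\pm(y)=\max_{0\ne m\in V}(\nu_\pm(y(m))-\ell_\pm(m))$.

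**Corollary 4.3.** *We have $\lambda_i(P^*)=-\lambda_{d+1-i}(P)$.*

*Proof.* Order the $m_j$ in Corollary 4.2 by width. The forms $y_j$ are independent and satisfy $w(y_j)\le-\lambda_j(P)+2\epsilon$. By Theorem 4.1, $\epsilon$ can be arbitrarily small, which proves $\le$.

Conversely, among $i$ independent forms and $d+1-i$ independent elements of $P$, some pair has $y(m)\ne0$. Then $0\le w(y(m))\le w(y)+w(m)$. ∎

## 5. The structure and isometry theorems

**Theorem 5.1 (Structure Theorem).** *Let $M$ be a persistence module of finite type with periods $\Gamma$. There is a unique barcode $\mathcal B(M)$ such that $d_I(M,M(\mathcal B(M)))=0$.*

- *Its finite bars are given by the summands $I^\pm(a,b)$ of $M$.*
- *Its Jordan blocks are the elementary divisors of the torsion submodule of $M^\infty$.*
- *The lengths of its essential bars are the successive minima of $M^\infty$ modulo torsion.*

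*If $\Gamma$ is discrete, then $M\cong M(\mathcal B(M))$.*

*Proof.* Uniqueness follows from Proposition 3.3. For existence, Lemma 2.4 reduces us to $M=F(P)$. Let $Q\subset P$ be the torsion submodule.

Given $\epsilon>0$, use Theorem 4.1 to choose $m_i\in P$ whose images in the lattice $P/Q$ satisfy the hypothesis of Corollary 4.2. Put
$$N=F(Q)\oplus\bigoplus_iL\big(\ell_+(m_i),\ell_-(m_i)\big).$$
Define maps in the two directions by
$$\phi(q,(x_i))=q+\sum x_im_i,\qquad\psi(m)=\Big(um-\sum y_i(m)m_i,\ (y_i(m))\Big).$$
The first component of $\psi(m)$ is torsion, so it lies in every level of $F(Q)$. By Corollary 4.2, these maps form an $\epsilon$-interleaving with multiplier $u$, and $|u|\le\epsilon$.

Suppose $\Gamma$ is discrete. The sums $\sum w(m_i)$ lie in finitely many cosets of $\Gamma$, so their infimum $D$ is attained. We may take $\epsilon=0$, and then $u$ is a scalar and $M\cong N$. Since $n\le1$, $F(Q)$ is a sum of modules $J(p,l)$.

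Suppose $\Gamma$ is dense. Order the $m_i$ by width, so that $0\le w(m_i)-\lambda_i\le\epsilon$. Then $N$ is strictly $\epsilon$-interleaved with
$$N_0=F(Q)\oplus\bigoplus_i L(\lambda_i/2,\lambda_i/2).$$
As $\epsilon$ is arbitrary, $d_I(M,N_0)=0$.

It remains to treat $F(Q)$. Take a map $g:Q\to\bigoplus\Lambda/(p_i^{l_i})$ with pseudo-null kernel and cokernel. By Lemma 1.2, both are annihilated by some $v\ne0$ with $|v|$ arbitrarily small. The formula $g'(y)=v\,g^{-1}(vy)$ gives a well-defined map, and $g'g$ and $gg'$ are both multiplication by $v^2$. Thus $d_I(F(Q),\bigoplus J(p_i,l_i))=0$. ∎

Combining this with Proposition 3.3 and the triangle inequality gives the main result.

**Theorem 5.2 (Isometry Theorem).** *For persistence modules $M,N$ of finite type with periods $\Gamma$,*
$$d_I(M,N)=d_B(\mathcal B(M),\mathcal B(N)).$$

In particular, a strict $\delta$-interleaving implies $d_B\le\delta$.

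## 6. Stability and duality for closed one-forms

Let $X$ be a finite connected simplicial complex, and let $\tilde X$ be a connected regular cover with deck group $H$. A *closed one-form* $\omega=df$ is given by a continuous function $f:\tilde X\to\mathbb R$ with $f(hx)=f(x)+\xi(h)$ for some homomorphism $\xi$. Every real cohomology class occurs on the maximal free abelian cover. We call $f$ *simplicial* if it is affine on each simplex.

If $\xi$ is injective, let $M_r(f)$ be the module with $M_r(f)^\pm_t=H_r(\{\pm f\le t\};\mathbf k)$.

In general, write $H=\ker\xi\oplus\Gamma$ and extend scalars from $\mathbf k[\ker\xi]$ to its fraction field. This gives a module $M_r(f)$ with periods $\Gamma$ over the larger field. The extension changes neither $K$ nor $\nu_\pm$. It does not change successive minima either, since the elements inverted have width zero.

For simplicial $f$, the set $\{\pm f\le t\}$ deformation retracts onto the subcomplex of simplices that it contains. So $M_r(f)$ is the homology of a complex with one summand $L(\max_\sigma f,\max_\sigma(-f))$ for a chosen lift $\sigma$ of each simplex. By Proposition 2.2 and Theorem 5.1, it has a barcode $\mathcal B_r(f)$. The lengths of the essential bars are the successive minima of the lattice
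$$P_r=H_r(\tilde X;\mathbf k)/\text{torsion}.$$

### 6.1. A fixed cohomology class

If $f$ and $g$ have the same $\xi$, inclusions of sublevel and superlevel sets give a strict $\|f-g\|_\infty$-interleaving. Every continuous $f$ is a uniform limit of functions that are simplicial on subdivisions. By Theorem 5.2, their barcodes converge in the metric completion of the space of barcodes. We define $\mathcal B_r(f)$ to be the limit. Passing to the limit in Theorem 5.2 gives the following.

**Corollary 6.1.** *For any continuous closed one-forms $df,dg$ in the same class,*
$$d_B(\mathcal B_r(f),\mathcal B_r(g))=d_I(M_r(f),M_r(g))\le\|f-g\|_\infty .$$

### 6.2. Varying the cohomology class

For a simplicial form $\omega=df$, let $\|\omega\|$ be the largest change of $f$ along an edge.

**Theorem 6.2.** *There is a constant $C$, depending only on $\tilde X\to X$ and $\mathbf k$, such that the following holds in each degree for all simplicial forms with $\|\omega\|,\|\omega'\|\le1$.*

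1. *The ordered lengths of the essential bars satisfy*
$$|\lambda_i(\omega)-\lambda_i(\omega')|\le C\|\omega-\omega'\|^{1/2}.$$
2. *The ordered lengths of the finite bars of each type, padded with zeros, differ by at most $C\|\omega-\omega'\|$.*

*Proof.* Normalise $f$ to vanish at a base vertex. Then $\xi$ and the numbers $\max_\sigma(\pm f)$ are Lipschitz functions of $\omega$. For fixed $u\in\Lambda$, the number $\nu_\pm(u)$ changes by at most $\deg(u)\|\xi-\xi'\|$ when $\xi$ is replaced by $\xi'$. So the weight of each minor of a boundary matrix is Lipschitz in $\omega$. Part (2) follows from Lemma 1.1(2) and Proposition 2.2.

For (1), fix an embedding $P_r\subset\Lambda^d$. This module does not depend on $\omega$. Let $Z$ be the space of $r$-cycles over $K$, and let $V=K^d$. For each sign, apply Lemma 1.1 three times:

- to the differential on $r$-chains, obtaining an orthogonal basis of $Z$;
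- to the differential into $Z$, obtaining an orthogonal basis of $V$ and a norm-preserving section $\pi:V\to Z$;
- to the identity of $V$, obtaining the forms $\alpha^\pm_j$ of Section 4.

By Lemma 1.1(1), the sections and the forms can be taken from finite lists independent of $\omega$. In particular, $c$ is bounded. If $\Pi$ is the list of sections, then for every $\omega$
$$\ell_\pm(m)=\min_{\pi\in\Pi}\ell_\pm(\pi m).$$
If $m\in\Lambda^d$ has degree at most $2R$, the coordinates of $\pi m$ are quotients of Laurent polynomials of degree $O(R)$. Hence $\ell_\pm(m)$ is $O(R)$-Lipschitz in $\omega$.

The same argument applies to the finitely many vectors dual to the $\alpha_j^\pm$. It shows that the numbers $a_j^\pm+b_j^\pm$ are bounded for $\|\omega\|\le1$, so $A$ is bounded too.

Now take the elements $m_1,\dots,m_i$ given by Theorem 4.1 for $\omega$, and measure their widths using $\omega'$. For all $R\ge C'$ we obtain
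$$\lambda_i(\omega')\le\lambda_i(\omega)+C'/R+C'R\,\|\omega-\omega'\|,$$
with $C'$ independent of both forms. Choose $R$ comparable to $\|\omega-\omega'\|^{-1/2}$, and then exchange $\omega$ and $\omega'$. ∎

Forms with rational periods are dense. The bar lengths defined here are therefore the only continuous extension of those of circle-valued functions on the given cover.

### 6.3. Duality

**Theorem 6.3.** *Let $X$ be a closed oriented PL manifold of dimension $N$. For every closed one-form, the lengths of the essential bars in degree $N-r$ are the negatives of those in degree $r$.*

*Proof.* By Corollary 6.1 we may assume that $f$ is simplicial. Subdivide so that $f$ varies by at most $\eta$ on each closed vertex star.

Consider the complex of dual cells, with each cell given the norms $\max(\pm f)$. The subcomplex contained in $\{\pm f\le t\}$ contains $\{\pm f\le t-\eta\}$. By Proposition 2.2, the norms that this complex induces on $P_{N-r}\otimes K$ are within $\eta$ of the true ones.

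The intersection pairing $\langle x,y\rangle=\sum_h(x\cdot hy)z^h$ identifies the complex of dual cells, up to signs, with the $\Lambda$-dual of the simplicial chain complex. The identification is semilinear for $z^h\mapsto z^{-h}$, which exchanges $\nu_+$ and $\nu_-$. A simplex and its dual cell lie in a common star. So $\ell_\mp$ on dual chains is within $\eta$ of the dual of $\ell_\pm$. Using an orthogonal basis adapted to the boundaries and cycles, the same holds on homology over $K$.

The pairing embeds $P_{N-r}$ in $P_r^*$. The quotient is pseudo-null, by the universal coefficient theorem over $K$ and over the discrete valuation rings $\Lambda_{(p)}$. By Lemma 1.2, such a quotient does not affect successive minima. Corollary 4.3 now gives
$$|\lambda_i(P_{N-r})+\lambda_{d+1-i}(P_r)|\le4\eta.$$
The left side does not depend on the subdivision, so it is zero. ∎

## 7. Comparison with prior results

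### 7.1. Circle-valued persistence

For $\Gamma=\mathbb Z$, algebraically closed $\mathbf k$ and the infinite cyclic cover, the dictionary is as follows (see [BH, U, BP]).

| Here, in degree $r$ | Level-set barcode | Geometric model of [BP] |
|---|---|---|
| Essential bar, $a+b\le0$ | Closed bar $[a,-b]$ in degree $r$ | Arc joining the two boundary circles |
| Essential bar, $a+b>0$ | Open bar $(-b,a)$ in degree $r-1$ | Arc joining the two boundary circles |
| Finite bar | Half-open bar | Arc with both ends on one circle |
| $(z-\mu,l)$ | Jordan block | Closed curve |

Our shift moves both ends of a bar, as the Auslander–Reiten translate does, but the two distances differ. Distances in [BP] count marked points, whereas ours are measured in values of the function. A closed bar can here pass through length zero and become an open bar. Jordan blocks can shrink in [BP], whereas here they are rigid.

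### 7.2. Dense periods

The numbers $-\lambda_i$ are the *gaps* of [U]. Usher proves that a basis orthogonal for both norms exists when $\Gamma$ is discrete [U, Theorem 5.5]. Immediately afterwards he asks whether one exists for free modules when $\Gamma$ is dense. Example 8.3 shows that the answer is no.

Corollary 4.2 is the substitute, and Theorem 6.3 gives duality without such a basis. The numbers $\mu_j$ in the proof of Theorem 4.1 are found by finite-dimensional linear algebra over $\mathbf k$. They determine the gaps to within $O(1/R)$, which addresses his question on computation.

Burghelea counts classes at pairs of critical values. Duality for these counts is announced in [B1] and obtained in [B3] in a form involving Borel–Moore homology. It is stated in [B1, Theorem 4.1] that their total is the Novikov Betti number. Example 8.2 shows that this can fail, because an essential bar need not begin and end at critical values.

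## 8. Examples

Let $X$ be a wedge of three circles, so that $\tilde X$ is the grid graph of $\mathbb Z^3$. Let $f$ be linear, with positive slopes $\xi=(\xi_1,\xi_2,\xi_3)$. The module
$$Z=H_1(\tilde X)=\ker(\partial:\Lambda^3\to\Lambda),\qquad\partial e_i=z_i-1,$$
has rank two. The width of a cycle is the difference between its highest and lowest levels.

The pairwise wedge products of the three unit squares are $\pm(z_i-1)\theta$, where
$$\theta=(z_1-1)\,e_2\wedge e_3-(z_2-1)\,e_1\wedge e_3+(z_3-1)\,e_1\wedge e_2.$$
The elements $z_i-1$ are coprime, so $\theta$ is the generator defining the volume. By Lemma 1.1(2), $\ell_+(\theta)=\xi_1+\xi_2+\xi_3$ and $\ell_-(\theta)=0$. Therefore
$$\lambda_1+\lambda_2=\xi_1+\xi_2+\xi_3.\tag{9}$$

### Example 8.1. The Hölder exponent is sharp

Take $\xi=(\alpha,1,1)$, and let $N$ be a positive integer.

If $\alpha=1/N$, the closed path $z_1^Nz_3^{-1}z_2z_1^{-N}z_3z_2^{-1}$ from the origin is a nonzero cycle with levels in $[0,1]$. So $\lambda_1\le1$.

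Now let $\alpha=2/(2N+1)$. A cycle of width at most $1$ can be translated into the subgraph with levels in $[0,1]$. There, the edges in directions $2$ and $3$ form disjoint bi-infinite paths through the vertices of levels $0$ and $1$. The edges in direction $1$ form disjoint finite paths. Since $1/\alpha$ is not an integer, none of the latter meets both level $0$ and level $1$. The subgraph is therefore a forest. All widths are multiples of $1/(2N+1)$, so $\lambda_1\ge1+1/(2N+1)$.

The two values of $\alpha$ differ by $1/(N(2N+1))$. Hence no exponent larger than ½ is possible in Theorem 6.2. Both forms have rational periods.

### Example 8.2. Bars that do not end at critical values

Let $\vartheta$ be the real root of $\vartheta+\vartheta^2+\vartheta^3=1$, and take
$$\xi=(1,\ 1+\vartheta,\ 1+\vartheta+\vartheta^2).$$
The vector $\xi'=(\xi_1,\xi_2-\xi_1,\xi_3-\xi_1)$ is a permutation of $\vartheta\xi$.

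Map the grid with slopes $\xi'$ to the grid with slopes $\xi$ by keeping the edges in direction $1$ and replacing each edge in direction $i=2,3$ by the path $z_iz_1^{-1}$. This preserves the levels of vertices and the independence of cycles. It increases widths by at most $1$. Thus $\lambda_2\le\vartheta\lambda_2+1$. Since $\xi_1+\xi_2+\xi_3=2/(1-\vartheta)$, equation (9) gives
$$\lambda_1=\lambda_2=\lambda:=\tfrac12(3+2\vartheta+\vartheta^2).$$
All critical values lie in $\Gamma=\mathbb Z\oplus\mathbb Z\vartheta\oplus\mathbb Z\vartheta^2$, and $\lambda\notin\Gamma$. So no cycle attains the minimum, and $M_1(f)$ is not a direct sum of bar modules.

Let $Z(a,b)$ be the space of cycles with levels in $[b,a]$. Burghelea's count at $(a,b)$ is the dimension of
$$Z(a,b)\big/\big(Z(<a,b)+Z(a,>b)\big).$$
If $a-b\le\lambda$, then $Z(a,b)=0$. If $a-b>\lambda$, the proof of Theorem 4.1 gives cycles $m_1,m_2$ of width less than $a-b$ with distinct leading indices. Subtracting monomial multiples of these removes the at most two leading terms at level $a$ from any element of $Z(a,b)$. The multiples used lie in $Z(a,>b)$. So every count is zero, although the Novikov Betti number is $2$.

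### Example 8.3. Multipliers are necessary

Keep $\xi$ as in Example 8.2, and let $P=\Lambda^3\supset Z$. Extend both norms from $Z\otimes K$ to $K^3$ by making $e_1$ orthogonal to $Z\otimes K$, with $\ell_\pm(e_1)=N$. An element $m\in P\setminus Z$ has $e_1$-coordinate $\partial m/(z_1-1)$, so $w(m)\ge2N-1$. For large $N$, the first two minima of $P$ equal $\lambda$ and are not attained.

Suppose that $(b_i)$ were a basis of $P$ orthogonal for both norms. Then $w(\sum x_ib_i)\ge w(b_i)$ whenever $x_i\ne0$, so the first minimum would be attained. Hence the free module $P$ has no such basis.

Finally, suppose that $F(P)$ is strictly $\delta$-interleaved with its barcode module. Then $P$ has a basis with two members of width at most $\lambda+2\delta$. If $\lambda+2\delta<2N-1$, these lie in $Z$. They span a direct summand of rank two, which must then be $Z$. This would make $P/Z\cong(z_1-1,z_2-1,z_3-1)$ free, which it is not. So two modules with the same barcode and isomorphic free modules $M^\infty$ can be arbitrarily far apart for strict interleavings.
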